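\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\cal C}} \def\cG{{\cal G}} \def\cJ{{\cal J}} \def\cN{{\cal N}}
\def\cU{{\cal U}} \def\cX{{\cal X}} \def\cY{{\cal Y}}
\def\Si{\Sigma}
\def\eps{\varepsilon}
\def\osc{\operatorname{osc}}
\def\tr{\operatorname{tr}}

\newtheorem*{maintheo}{Main Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}
\theoremstyle{definition}
\newtheorem{rems}[lemm]{Remarks}

\title{Center manifolds for invariant compact sets without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an invariant compact set of a diffeomorphism and $E$ a continuous invariant bundle over $K$. We determine exactly when the derivative along $K$ forces the existence of a locally invariant submanifold containing $K$ and tangent to $E$. The condition requires neither hyperbolicity nor domination. When it fails, a generic diffeomorphism with the same $1$-jet along $K$ has no such submanifold. The same dichotomy holds in each class $C^r$, $1\le r<\infty$.
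\end{abstract}

\section{Introduction}
A center manifold reduces the study of the dynamics near an invariant set to a problem in lower dimension. At a fixed point it is provided by a gap in the spectrum, see~\cite{HPS}. Bonatti and Crovisier~\cite{BC} treated an arbitrary invariant compact set $K$ with a partially hyperbolic splitting $E^c\oplus E^{uu}$. They proved that $K$ lies in a locally invariant submanifold tangent to $E^c$ exactly when it has \emph{no strong connection}, that is, when $W^{uu}(x)\cap K=\{x\}$ for all $x\in K$.

Their theorem assumes an invariant splitting, its domination, and the uniform expansion of one bundle. We replace these three assumptions by a single weaker one, and show that it cannot be weakened further.

\subsection{Main result}
Let $f$ be a diffeomorphism of a Riemannian manifold $M$, let $K$ be an invariant compact set and $E\subset T_KM$ a continuous $Df$-invariant subbundle of dimension $0<d<\dim M$. A \emph{center manifold} is an embedded $C^1$-submanifold $S\supset K$ such that $T_xS=E(x)$ on $K$ and such that $S\cap f(S)$ is a neighborhood of $K$ in $S$. One can always shrink it to a compact submanifold with boundary.

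We say that $K$ is \emph{tangent to $E$} if, whenever $y_i\neq z_i$ in $K$ converge to $x$, all the limit directions of $z_i-y_i$ in a chart belong to $E(x)$. By~\cite[Theorem 1]{BC}, a consequence of Whitney's extension theorem, this holds if and only if $K$ is contained in a (non-invariant) $C^1$-submanifold $\Si$ with $T_K\Si=E$.

Let $\partial K$ be the invariant compact set of points of $K$ having no open neighborhood in $K$ homeomorphic to $\RR^d$. By invariance of domain, it is the boundary of $K$ in any such $\Si$.

We write $x_n=f^n(x)$ and $m(A)=\min_{\|v\|=1}\|Av\|$. The \emph{conormal space} $\cN(x)$ consists of the linear forms $\xi$ on $T_xM$ which vanish on $E(x)$. Their iterates are $\xi_n=\xi\circ Df^{-n}(x_n)\in\cN(x_n)$.

\begin{defi}
Let $r\geq1$ be an integer. The bundle $E$ is \emph{$r$-quasi-dominated} over an invariant compact set $L\subset K$ if, for each $x\in L$ and each $\xi\in\cN(x)\setminus\{0\}$,
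$$\sup_{n\in\ZZ}\; m\big(Df^n|_{E(x)}\big)^r\,\|\xi_n\|=+\infty.$$
When $r=1$ we say that it is \emph{quasi-dominated}.
\end{defi}

When $f$ is $C^r$, let $\cJ^r(f,K)$ be the set of $C^r$-diffeomorphisms having the same $r$-jet as $f$ at each point of $K$. It is a Baire space for the Whitney $C^r$-topology~\cite[Chapter 2]{Hi}.

\begin{maintheo}
For a $C^1$-diffeomorphism $f$ and $K,E$ as above, the following are equivalent.
\begin{enumerate}
\item $K$ is tangent to $E$, and $E$ is quasi-dominated over $\partial K$.
\item Every $g\in\cJ^1(f,K)$, and in particular $f$, has a center manifold.
\item The diffeomorphisms which have a center manifold form a non-meager subset of $\cJ^1(f,K)$.
\end{enumerate}
\end{maintheo}

\begin{rems}\label{r.main}
\begin{enumerate}
\item If $E$ is the middle bundle of a dominated splitting $E_1\oplus E\oplus E_3$ (where $E_1$ or $E_3$ may be trivial), it is quasi-dominated. Indeed, let $n\to+\infty$ when $\xi|_{E_1}\ne0$ and $n\to-\infty$ when $\xi|_{E_3}\neq0$.
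\item The theorem applies to sets with no dominated splitting at all. Let $K\subset\RR\times\{0\}$ consist of two fixed points $p,q$ and of an orbit going from $p$ to $q$. Assume that $Df$ is diagonal on $K$, with entries $(2,4)$ at $p$ and $(\frac12,\frac14)$ at $q$. The horizontal bundle satisfies property 1. The vertical direction is the strongest in the past and the weakest in the future, which excludes domination.
\item A particular diffeomorphism, such as the identity, may have a center manifold although property 1 fails. The theorem says that this can never be deduced from its $1$-jet along $K$.
\item Center manifolds for invariant sets of flows were built by Chow, Liu and Yi~\cite{CLY}. Chen~\cite{Ch} extended the theorem of~\cite{BC} to partially hyperbolic sets in Banach spaces. MacDonald~\cite{Mac} allows non-invertible maps and a spectral gap away from $1$, when the base is a submanifold carrying a smooth splitting. All these results assume domination. We consider only diffeomorphisms in finite dimension.
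\item Mañé~\cite{Ma2} proved that persistent, locally maximal, closed invariant manifolds are normally hyperbolic. Osipenko~\cite{Os} studied persistence without uniqueness through a transversality condition. Our problem is different, since $K$ is kept fixed and a closed manifold has $\partial K=\emptyset$. Quasi-domination is nevertheless a relative of Osipenko's condition, and of Mañé's description of strong transversality by the absence of bounded covectors~\cite{Ma1}.
\end{enumerate}
\end{rems}

The Main Theorem is the case $r=1$ of the next statement. A $C^r$-submanifold $\Si\supset K$ is \emph{invariant to order $r$} if $\Si$ and $f(\Si)$ have the same $r$-jet at each point of $K$. For $r=1$ this follows from $T_K\Si=E$.

\begin{theo}\label{t.r}
Let $r\geq1$ be an integer and assume that $f$ is $C^r$. The following are equivalent.
\begin{enumerate}
\item $K$ lies in a $C^r$-submanifold $\Si$ invariant to order $r$ with $T_K\Si=E$, and $E$ is $r$-quasi-dominated over $\partial K$.
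\item Every $g\in\cJ^r(f,K)$ has a $C^r$ center manifold.
\item The diffeomorphisms which have a $C^r$ center manifold form a non-meager subset of $\cJ^r(f,K)$.
\end{enumerate}
In this case the center manifold can be chosen with the same $r$-jet as $\Si$ along $K$.
\end{theo}

If $E$ is uniformly contracted, it is $r$-quasi-dominated for all large $r$, whatever the normal behavior. For a fixed point, the passage from a formal to a true invariant manifold in this situation is due to de la Llave~\cite{dlL}.

\subsection{Dynamical consequences}
\paragraph{Dominated splittings.}
Let $T_KM=E\oplus F$ be a dominated splitting, $F$ being the stronger bundle. An \emph{$F$-connection} is a pair of distinct points $x,y\in K$ such that, as $n\to-\infty$, the length of the segment $[x_n,y_n]$ and its angle with $F$ go to $0$.

\begin{coro}\label{c.dom}
If $T_KM=E\oplus F$ is dominated, there is a center manifold tangent to $E$ if and only if the two following properties hold:
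\begin{itemize}
\item[(a)] $K$ has no $F$-connection;
\item[(b)] each ergodic measure on $K$ with a non-positive Lyapunov exponent along $F$ is carried by a periodic orbit $O$, and the local strong stable manifold of $O$ tangent to $E$ contains a neighborhood of $O$ in $K$.
\end{itemize}
\end{coro}

When $F$ is uniformly expanded, (b) is void and (a) means $W^{uu}(x)\cap K=\{x\}$. This case is the Main Theorem of~\cite{BC}.

\paragraph{Necessity of partial hyperbolicity.}
Under a recurrence assumption, we obtain a converse to the theorem of Bonatti and Crovisier.

\begin{coro}\label{c.chain}
Assume that $K$ is chain transitive, is not a periodic orbit, and satisfies $\partial K=K$. Then the properties of the Main Theorem hold if and only if $K$ has a partially hyperbolic splitting $E^{ss}\oplus E\oplus E^{uu}$ (one extremal bundle may be trivial) with no strong stable and no strong unstable connection.
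\end{coro}

\subsection{Strategy of the proof and structure of the paper}
Theorem~\ref{t.r} is proved in three steps.
\begin{itemize}
\item[--] Section~\ref{s.inv} builds the center manifold. As in~\cite{BC} we correct $\Si$ near $K$ with a cut-off function, but neither $f$ nor $f^{-1}$ contracts the space of graphs. We use instead a right inverse of the linearized equation, an idea which goes back to Robbin~\cite{Ro}. Ours is approximate and involves finitely many iterates. It is evaluated along the unknown dynamics of the center manifold, which avoids any loss of derivatives.
\item[--] Section~\ref{s.lin} describes the action of $Df$ on the planes close to $E$ when quasi-domination fails. It is needed only for $r=1$.
\item[--] Section~\ref{s.pert} destroys all the center manifolds by perturbations supported away from $K$. Since their position is not known in advance, the perturbations are periodic patterns at very small scales.
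\end{itemize}
Section~\ref{s.prel} gathers three tools, and Section~\ref{s.cons} contains the proofs of the corollaries.

\section{Preliminaries}\label{s.prel}

\subsection{Flat maps and a fixed point theorem}
Let $\Si$ be a smooth Riemannian manifold, $L$ a compact subset and $L_\delta$ its closed $\delta$-neighborhood. A $C^r$-map $Y\colon\Si\to\RR^q$ is \emph{flat} on $L$ if its $r$-jet vanishes there. Integration along geodesics then gives $\|\nabla^jY\|\le\delta^{r-j}\sup_{L_\delta}\|\nabla^rY\|$ on $L_\delta$, for $0\le j\le r$ and $\delta$ small.

By convolution one builds smooth functions $\varphi_\delta\colon\Si\to[0,1]$, equal to $1$ near $L$ and supported in $L_\delta$, with $\|\nabla^j\varphi_\delta\|=O(\delta^{-j})$. Hence there is $C_0\geq1$ such that, for all small $\delta$ and all $Y$ flat on $L$,
\begin{equation}\label{e.cut}
\|\nabla^r(\varphi_\delta Y)\|\le C_0\sup_{L_\delta}\|\nabla^rY\|.
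\end{equation}

Let $\cY$ be a bounded set of $C^r$-maps, supported in a fixed compact set, with values in a finite-dimensional normed space. Comparing tensors by parallel transport, we define its \emph{oscillation}
$$\osc(\cY)=\lim_{t\to0}\ \sup\big\{\|\nabla^rY(x)-\nabla^rY(x')\|:\ Y\in\cY,\ d(x,x')\le t\big\}.$$
The following is a case of Darbo's theorem~\cite{Da}.

\begin{lemm}\label{l.darbo}
Let $\cX$ be a non-empty closed bounded convex set of such maps and $\cG\colon\cX\to\cX$ be continuous for the $C^r$-topology. If there is $\kappa<1$ such that $\osc(\cG(\cY))\le\kappa\osc(\cY)$ for all $\cY\subset\cX$, then $\cG$ has a fixed point.
\end{lemm}
\begin{proof}
Let $\cX_0=\cX$ and let $\cX_{i+1}$ be the closed convex hull of $\cG(\cX_i)$. These sets decrease and their oscillation goes to $0$. A sequence $Y_i\in\cX_i$ has zero oscillation, hence is relatively compact by Ascoli's theorem. So $\bigcap\cX_i$ is non-empty, compact, convex and mapped into itself. Schauder's theorem applies.
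\end{proof}

\subsection{Conformal products}
Perturbations which make a product of linear maps conformal are a familiar tool, see~\cite{BDP}. We need a version where only some factors may be changed. For an isomorphism $B$ between Euclidean spaces of dimension $p$, set
$$\Delta(B)=\log\frac{\tr(B^*B)}{p\,|\det B|^{2/p}}\ \geq0.$$

\begin{lemm}\label{l.conf}
For $p\ge 2$ and $\eps\in(0,1)$ there is $c>0$ with the following property. If $0\in J\subset\{0,\dots,n-1\}$ and $\Delta(B_{n-1}\cdots B_0)<c\,\#J$, there are linear maps $U_j$ with $\|U_j-I\|\le3\eps$, equal to $I$ for $j\notin J$, such that $\Psi=B_{n-1}U_{n-1}\cdots B_0U_0$ is conformal.
\end{lemm}
\begin{proof}
Choose $\gamma>0$ such that $\|(I+pG)^{-1/2}-I\|\le\eps$ for any symmetric $G$ with $\|G\|\le\gamma$, and set $c=\gamma\eps$. Minimize $\Delta(\Psi)+\gamma\sum_{j\in J}\|U_j-I\|$ under the constraints $\|U_j-I\|\le\eps$. The minimum is smaller than $\gamma\eps\#J$, so $\|U_j-I\|<\eps$ for some $j\in J$.

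Let $G=\Psi^*\Psi/\tr(\Psi^*\Psi)-I/p$ and $H=B_{j-1}U_{j-1}\cdots B_0U_0$. If $U_j$ is replaced by $U_j(I+sY)$, the derivative of $\Delta(\Psi)$ at $s=0$ is $2\tr(HGH^{-1}Y)$. The map $HGH^{-1}$ has a real eigenvalue of modulus $\|G\|$. Take for $Y$, up to sign, the orthogonal projection on a corresponding eigenline. Then $\Delta$ decreases at rate $2\|G\|$, while the second term increases at rate at most $2\gamma$. Hence $\|G\|\le\gamma$. Replacing $U_0$ by $U_0(I+pG)^{-1/2}$ makes the product conformal.
\end{proof}

\subsection{Topological towers}
We use the following local form, due to Szabó, of the marker lemma which originates in~\cite{BC0}. See~\cite[Lemma 4.1 and Appendix]{HW}.

\begin{lemm}\label{l.tower}
For any $n,k\ge1$ there is $k'\geq 1$ with the following property. Let $\alpha$ be a homeomorphism of a locally compact metrizable space of dimension at most $n$, whose orbits all have more than $k'$ points. For any compact set $Q$ there is an open set $Z$, disjoint from $\alpha(Z),\dots,\alpha^k(Z)$, such that $Q\subset\bigcup_{|i|\le k'}\alpha^i(Z)$.
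\end{lemm}

\section{Invariant center manifold}\label{s.inv}
Property 1 of Theorem~\ref{t.r} depends only on the $r$-jet of $f$ along $K$. The implication $1\Rightarrow2$ thus follows from the next result.

\begin{theo}\label{t.exist}
Under property 1 of Theorem~\ref{t.r}, $f$ has a $C^r$ center manifold with the same $r$-jet as $\Si$ along $K$.
\end{theo}

We set $L=\partial K$. If $L$ is empty, $K$ itself is a center manifold, so we assume $L\ne\emptyset$.

\subsection{First constructions}
Endow $\Si$ with a compatible smooth structure and a smooth metric; quasi-domination does not depend on the metrics. Embed $M$ in some $\RR^q$ and choose, near $K$, a smooth bundle $F\subset TM$ complementary to $T\Si$. The map $(x,v)\mapsto\exp_x(v)$, for $x\in\Si$ and $v\in F(x)$, has a $C^r$ inverse $z\mapsto(\pi(z),\nu(z))\in\Si\times\RR^q$ near $K$. At points of $K$, the derivative $D\nu$ is the projection on $F$ along $E$.

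Let $\Pi_x\colon\RR^q\to F(x)$ be the orthogonal projection. Near $K\times\{0\}$ in $\Si\times\RR^q$ we define
$$\Theta(x,y)=\exp_x(\Pi_xy),\qquad a=\pi\circ f\circ\Theta,\qquad b=\nu\circ f\circ\Theta,$$
so that $f\circ\Theta=\Theta\circ(a,b)$. For $x\in K$ one has $a(x,0)=f(x)$, $\partial_xa(x,0)=Df|_{E(x)}$ and
$$A(x):=\partial_yb(x,0)=D\nu(f(x))\circ Df(x)\circ\Pi_x.$$
Since $\Si$ is invariant to order $r$, the map $b(\cdot,0)$ is flat on $K$. We look for $h\colon\Si\to\RR^q$, flat on $K$, which satisfies near $K$
\begin{equation}\label{e.inv}
h(g_h(x))=b(x,h(x)),\qquad\text{where } g_h(x):=a(x,h(x)).
\end{equation}

\subsection{An approximate right inverse}
\begin{prop}\label{p.inverse}
For any $\theta>0$ there are continuous maps $R_k\colon L\to\operatorname{End}(\RR^q)$, $k\in\ZZ$, all but finitely many of them zero, such that the maps
$T_k(x)=\delta_{k0}I-R_{k-1}(f(x))+A(x)R_k(x)$ satisfy
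$$\sum_k\|T_k(x)\|\,\|Df^k|_{E(x)}\|^r<\theta\quad\text{for all }x\in L.$$
\end{prop}
\begin{proof}
Fix $x\in L$ and set $\mu_j(x)=m(Df^j|_{E(x)})^{-r}=\|Df^{-j}|_{E(x_j)}\|^r$. Consider the Banach space of sequences $(e_j)_{j\in\ZZ}$ in $\RR^q$ with norm $\sum\mu_j\|e_j\|$. We claim that the sequences $(v_{j+1}-A(x_j)v_j)$, with $(v_j)$ finitely supported, are dense.

A continuous functional vanishing on them is a sequence of linear forms $\zeta_j$ with $\sup\|\zeta_j\|/\mu_j<\infty$ and $\zeta_{j-1}=\zeta_j\circ A(x_j)$. The forms $\xi_j=\zeta_{j-1}\circ D\nu(x_j)$ belong to $\cN(x_j)$ and satisfy
$$\xi_{j+1}\circ Df(x_j)\circ\Pi_{x_j}=\zeta_{j-1}.$$
Hence $\xi_{j+1}\circ Df(x_j)$ and $\xi_j$ agree on $F$ and on $E$, so $(\xi_j)$ is an orbit in $\cN$. Since $\mu_{j-1}/\mu_j$ is bounded, so is $\|\xi_j\|/\mu_j$. By $r$-quasi-domination the $\xi_j$ vanish, and so do the $\zeta_j$. The claim follows from the Hahn--Banach theorem.

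Applying the claim to each column, we get a finitely supported sequence of matrices $B_j$ with
\begin{equation}\label{e.half}
\sum_j\mu_j(x)\,\|\delta_{j0}I-B_{j+1}+A(x_j)B_j\|<\tfrac12.
\end{equation}
This inequality is open in $x$ and convex in $(B_j)$. With a finite partition of unity we obtain finitely many continuous maps $B_j(x)$ satisfying it on all of $L$. Define $R^0_{-j}(x_j)=B_j(x)$.

The finitely supported families $P=(P_k)$ of continuous maps $L\to\operatorname{End}(\RR^q)$ form an algebra for the product $(PQ)_k(x)=\sum_jP_j(x)Q_{k-j}(x_j)$. By the chain rule, both of the following norms are submultiplicative:
$$|P|=\sup_x\sum_k\|P_k(x)\|\,\|Df^k|_{E(x)}\|^r,\qquad
|P|'=\sup_x\sum_j\|P_{-j}(x_j)\|\,\|Df^{-j}|_{E(x_j)}\|^r.$$
Moreover $|P|\le(2n+1)|P|'$ when $P$ is supported in $[-n,n]$.

Let $D$ be the element with $D_1=I$, $D_0=-A$ and no other term. Inequality~\eqref{e.half} says that $P=1-DR^0$ satisfies $|P|'\le\frac12$. If $P$ is supported in $[-n,n]$, then $|P^i|\le(2in+1)2^{-i}<\theta$ for $i$ large. The element $R=R^0(1+P+\dots+P^{i-1})$ gives $T=1-DR=P^i$.
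\end{proof}

\subsection{A transformation on pairs of maps}
\subsubsection{Choice of the constants}
\begin{enumerate}
\item We take $\theta=1/(4C_0)$, with $C_0$ as in~\eqref{e.cut}. Proposition~\ref{p.inverse} gives maps $R_k$, which vanish for $|k|\geq N$. By approximation we may assume that they are smooth and defined on $\Si$. We fix $C_1$ larger than $\sum_k\|R_k(x)\|\,\|Df^k|_{E(x)}\|^r$ for all $x\in L$.
\item We choose a smooth map $\widetilde A$ on $\Si$ and from now on write
$$T_k(x,x')=\delta_{k0}I-R_{k-1}(x')+\widetilde A(x)R_k(x).$$
We take $\widetilde A$ so close to $A$ on $L$ that $\|\widetilde A-A\|<\theta/C_1$ there, and that the maps $T_k(x,f(x))$ satisfy the inequality of Proposition~\ref{p.inverse}.
\item The map $g_0$ embeds a neighborhood of $K$. Hence there are a compact neighborhood $\Si_0$ of $L$ and $C_2\ge1$ such that, for any $C^1$-small $h$ vanishing on $K$, the iterates $g_h^k$, $|k|\le N$, are defined and $C_2$-Lipschitz on $\Si_0$ and coincide with $f^k$ on $K\cap\Si_0$. They depend continuously on $h$ for the $C^1$ and $C^r$-topologies.
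\item Finally we choose $\eps>0$ small, and then $\delta>0$ much smaller.
\end{enumerate}

\subsubsection{Definition and properties of the transformation}
Let $\cX$ be the set of pairs $(h,w)$ of $C^r$-maps $\Si\to\RR^q$ which are flat on $K$, are supported in $L_{C_2\delta}$ and $L_\delta$ respectively, and satisfy
$$\|\nabla^rh\|\le2C_1\eps,\qquad\|\nabla^rw\|\le\eps.$$
We define $\cG(h,w)=(\widehat h,\widehat w)$ by the following formulas on $\Si_0$, and by $0$ elsewhere:
\begin{align*}
\widehat h(x)&=\sum_kR_k(x)\,w(g_h^k(x)),\qquad\qquad \widehat w=\varphi_\delta Y,\\
Y(x)&=\sum_kT_k(x,g_h(x))\,w(g_h^k(x))+b(x,h(x))-\widetilde A(x)h(x).
\end{align*}

\begin{prop}\label{p.fixed}
The map $\cG$ preserves $\cX$ and has a fixed point.
\end{prop}
\begin{proof}
By item 3 above, $\widehat h,\widehat w$ have the required supports, are flat on $K$, and depend continuously on $(h,w)$. Differentiating $r$ times gives
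\begin{align*}
\nabla^r\widehat h&=\sum_kR_k\cdot(\nabla^rw\circ g_h^k)\cdot(Dg_h^k)^{\otimes r}+Z_1,\\
\nabla^rY&=\sum_kT_k(\cdot,g_h)\cdot(\nabla^rw\circ g_h^k)\cdot(Dg_h^k)^{\otimes r}
+\big(\partial_yb(\cdot,h)-\widetilde A\big)\cdot\nabla^rh+Z_2.
\end{align*}
Each term of $Z_1,Z_2$ is a product of uniformly bounded factors. One of these factors is either $\nabla^r_xb(\cdot,h)$ or a derivative of $h$ or $w$ of order in $\{0,\dots,r-1\}$. So $Z_1,Z_2\to0$ on $L_{C_2\delta}$ as $\delta\to0$, uniformly over $\cX$.

For $\eps,\delta$ small, items 1 and 2 give on $L_{C_2\delta}$
\begin{equation}\label{e.three}
\sum_k\|R_k\|\,\|Dg_h^k\|^r\le C_1,\quad
\sum_k\|T_k(\cdot,g_h)\|\,\|Dg_h^k\|^r\le\theta,\quad
\|\partial_yb(\cdot,h)-\widetilde A\|\le\frac\theta{C_1}.
\end{equation}
Thus $\|\nabla^r\widehat h\|\le2C_1\eps$ and $\|\nabla^rY\|\le4\theta\eps$ there. By~\eqref{e.cut} we get $\|\nabla^r\widehat w\|\le\eps$, so $\cG(\cX)\subset\cX$.

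Now let $(h,w)$ range over a subset of $\cX$, and write $\osc(h),\osc(w)$ for the oscillations of the two components. All derivatives of order less than $r$ are equicontinuous, and so is $\nabla^r\widehat w-\varphi_\delta\nabla^rY$. In the formulas above, the only factors which may fail to be equicontinuous are $\nabla^rw\circ g_h^k$, $\nabla^rh$ and $\nabla^rg_h^k$.

The $g_h^k$ are uniformly Lipschitz, so the first of these factors oscillates by at most $\osc(w)$. By the formulas for the derivatives of a composition and of an inverse, the last one oscillates by at most a fixed multiple of $\osc(h)$. It always appears multiplied by $w$ or by one of its derivatives, whose norm is at most $\eps$. With~\eqref{e.three} we obtain, for some $C_3$ independent of $\eps$ and $\delta$,
$$\osc(\widehat h)\le C_1\osc(w)+C_3\eps\osc(h),\qquad
\osc(\widehat w)\le\theta\osc(w)+\Big(\frac\theta{C_1}+C_3\eps\Big)\osc(h).$$
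Since $\theta\le\frac14$, the quantity $\max(\osc(h)/(2C_1),\osc(w))$ is contracted by a factor $\frac78$ when $\eps$ is small. It is the oscillation of the pair for a suitable norm on $\RR^q\times\RR^q$, and Lemma~\ref{l.darbo} applies.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t.exist}}
Let $(h,w)$ be a fixed point. Near $L$, the equalities $h=\widehat h$ and $w=Y$ give successively
$$h(g_h(x))-\widetilde A(x)h(x)=w(x)-\sum_kT_k(x,g_h(x))\,w(g_h^k(x))=b(x,h(x))-\widetilde A(x)h(x).$$
So~\eqref{e.inv} holds near $L$. It also holds on $K$, where both sides vanish. As $L$ is the boundary of $K$ in $\Si$, it holds on a neighborhood of $K$.

The map $\iota(x)=\Theta(x,h(x))$ has the same $r$-jet as the inclusion along $K$, hence embeds a neighborhood of $K$ in $\Si$. It satisfies $f\circ\iota=\iota\circ g_h$ near $K$, and $g_h$ is a local diffeomorphism at each point of $K$. Its image is the required center manifold. \qed

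\section{Planes close to a bundle which is not quasi-dominated}\label{s.lin}
A $d$-plane $P\subset T_xM$, $x\in K$, is \emph{$\eta$-horizontal} if it is the graph of a linear map $\Lambda_P\colon E(x)\to E(x)^\perp$ of norm at most $\eta$. In the next statement it is essential that $\eta$ does not depend on $\eps$ or $\delta$.

\begin{prop}\label{p.lin}
Assume that $E$ is not quasi-dominated over an invariant compact set $L\subset K$. For a suitable Riemannian metric and any small $\eta>0$, one of the following holds.
\begin{itemize}
\item[(I)] For any $\eps>0$ there are $x\in L$, $N\geq1$ and linear maps $U_n$ of $T_{x_n}M$, $0\le n<N$, with $\|U_n-I\|\le\eps$, such that no sequence of $\eta$-horizontal planes $P_0,\dots,P_N$ satisfies $P_{n+1}=Df(x_n)U_nP_n$.
\item[(II)] There are $x\in L$, a unit form $\xi\in\cN(x)$ and unit vectors $e_+,e_-\in E(x)$ with the following property. For any $\delta>0$ there is $N\geq 1$ such that, for each sign, any plane $P\subset T_xM$ whose iterates $Df^{\pm n}P$, $0\le n\le N$, are $\eta$-horizontal satisfies $|\xi(\Lambda_Pe_\pm)|\le\delta$.
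\end{itemize}
\end{prop}

By compactness, to prove (I) it is enough to find maps $U_n$, $n\in\ZZ$, almost all equal to $I$, for which there is no bi-infinite sequence of $\eta$-horizontal planes.

\subsection{Position with respect to the Oseledets splitting}
Let $\mu$ be an ergodic measure on $L$, with Oseledets splitting $V_1\oplus\dots\oplus V_s$, exponents $\lambda_1<\dots<\lambda_s$ and projections $\pi_i$. We write $V_{\le i}=V_1\oplus\dots\oplus V_i$, and similarly $V_{\geq i}$. Almost everywhere $E=\bigoplus(E\cap V_i)$; let $d_i=\dim(E\cap V_i)$.

Fix a set $\Gamma$ of positive measure on which all the $\|\pi_i\|$ are bounded by a constant $C_\Gamma$, and take $\eta\le1/(10C_\Gamma)$. We consider only Oseledets regular points which visit $\Gamma$ with positive frequency in the past and in the future.

\begin{lemm}\label{l.force}
If all the forward iterates of a plane $P$ are $\eta$-horizontal, then $\dim(P\cap V_{\le i})=d_1+\dots+d_i$ for each $i$. If all its backward iterates are, then $\dim(P\cap V_{\geq i})=d_i+\dots+d_s$.
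\end{lemm}
\begin{proof}
Let $G_i$ be a complement of $P\cap V_{\le i-1}$ in $P\cap V_{\le i}$. For $n$ large, each $v\in Df^nG_i$ satisfies $\|v-\pi_iv\|\le\frac12\|v\|$. Choose such an $n$ with $x_n\in\Gamma$, and let $v^E$ be the orthogonal projection of $v$ on $E$. Then $\|\pi_i(v^E)-v\|\le(C_\Gamma\eta+\frac12)\|v\|$, so $v\mapsto\pi_i(v^E)$ maps $Df^nG_i$ injectively into $E\cap V_i$. Hence $\dim G_i\le d_i$. Both sides sum to $d$, so equality holds. The second statement is symmetric.
\end{proof}

\subsection{First case: a common exponent}
Assume that for some $\mu$ and $i$ one has $0<d_i<\dim V_i$. We prove (I).

Fix $x\in\Gamma$, a unit vector $e\in E\cap V_i(x)$, and $\eps\in(0,1)$. Since $\Delta(Df^n|_{V_i})=o(n)$, Lemma~\ref{l.conf} applies to any long enough orbit segment starting at a given point of $\Gamma$, with $J$ the set of times spent in $\Gamma$. We apply it to $k\geq\pi/\eps$ consecutive segments of the orbit of $x$ with endpoints in $\Gamma$. Let $N$ be their total length.

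Any rotation in a $2$-plane of $V_i(x)$ is the $k$-th power of a rotation of angle at most $\eps$. We transport the latter by the conformal products and insert it at the beginning of each segment. This precomposes the total product with the given rotation. We can thus arrange that the perturbed product $\Psi\colon V_i(x)\to V_i(x_N)$ is conformal and that $\Psi e$ is orthogonal to $E\cap V_i(x_N)$. Extended by the identity on the other Oseledets spaces, the perturbations satisfy $\|U_n-I\|\le4C_\Gamma\eps$.

Suppose that $(P_n)_{n\in\ZZ}$ is a corresponding sequence of $\eta$-horizontal planes. The $U_n$ preserve the splitting, so Lemma~\ref{l.force}, applied forward to $P_N$ and backward to $P_0$, gives $\dim(P_0\cap V_i)\geq d_i$.

At times $n=0,N$, the map $v\mapsto\pi_i(v^E)$ from $P_n\cap V_i$ to $E\cap V_i$ moves each $v$ by at most $\|v\|/10$. At time $0$ it is injective, hence onto. So there is $v\in P_0\cap V_i$ with $\|v-e\|\le\|v\|/10$. The non-zero vector $\Psi v$ is then within $\|\Psi v\|/10$ of two orthogonal spaces, $\RR\Psi e$ and $E\cap V_i(x_N)$. This is impossible. Since $\eps$ is arbitrary, (I) follows.

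\subsection{Second case: interlaced exponents}
Assume that the first case does not occur, and that for some $\mu$ there are indices $i_+<i<i_-$ with $V_{i_\pm}\subset E$ and $V_i\cap E=\{0\}$. We prove (II).

Fix $x\in\Gamma$. Changing the metric and reducing $\eta$, we may assume that $E(x)^\perp$ is the sum of the $V_k(x)$ not contained in $E$. Choose $e_\pm\in V_{i_\pm}(x)$, and $\xi$ vanishing on every $V_k(x)$ with $k\neq i$.

If all the forward iterates of $P$ are $\eta$-horizontal, Lemma~\ref{l.force} shows that $P\cap V_{\le i_+}$ projects onto $E\cap V_{\le i_+}$. Hence $\Lambda_Pe_+\in V_{\le i_+}$ and $\xi(\Lambda_Pe_+)=0$. The same holds for backward iterates and $e_-$. Property (II) follows by compactness.

\subsection{Third case: separated exponents}
In the remaining case, for each ergodic measure on $L$, the bundle $E$ is a sum $V_a\oplus\dots\oplus V_b$ of consecutive Oseledets spaces. We prove (I).

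Let $X$ be the unit sphere bundle of $\cN$ over $L$, and $\tau$ the homeomorphism of $X$ induced by $f$. For $\omega=(x,\xi)\in X$ and $n\in\ZZ$ set
$$u_n(\omega)=\log\big(\|\xi_n\|\,\|Df^n|_{E(x)}\|\big).$$
These functions are subadditive. Cutting an orbit into blocks of length $\ell$ in the $\ell$ possible ways and averaging, one gets for $n\ge0$
\begin{equation}\label{e.block}
u_{\pm n}\le\frac1\ell\sum_{i=0}^{n-1}u_{\pm\ell}\circ\tau^{\pm i}+C(\ell).
\end{equation}

For any invariant probability on $X$, Kingman's theorem shows that $u_{\pm\ell}/\ell$ converges almost everywhere and in $L^1$ to an invariant function $u^\pm$. Almost everywhere, $\frac1n\log\|\xi_n\|$ has the same limit as $n\to\pm\infty$, and this limit is $-\lambda_i$ for some $i\notin[a,b]$. So $u^+=\lambda_b-\lambda_i$ and $u^-=\lambda_i-\lambda_a$. Consequently
\begin{equation}\label{e.neg}
u^+<0\quad\text{or}\quad u^-<0\qquad\text{almost everywhere.}
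\end{equation}

The functions $\phi_\ell^\pm=(u_{\pm\ell}+1)/\ell$ are bounded in absolute value by a constant $B$ independent of $\ell$. For $T>0$ consider the open sets
$$D^\pm(\ell,T)=\Big\{\omega\in X:\ \exists n\geq1,\ \sum_{i=0}^{n-1}\phi^\pm_\ell(\tau^{\pm i}\omega)<-T\Big\}.$$
The next lemma provides a finite-time analogue of the sink-source orbits of~\cite{Ja}.

\begin{lemm}\label{l.peak}
There are $\ell^+,\ell^-$ such that $D^+(\ell^+,T)\cap D^-(\ell^-,T)\neq\emptyset$ for all $T$.
\end{lemm}
\begin{proof}
Assume the contrary. Since $E$ is not quasi-dominated, there is $\omega_0\in X$ such that $u_{-n}(\tau^n\omega_0)$ is bounded from below for $n\in\ZZ$. We will find $\ell$ such that $\omega_0\in D^+(\ell,T)$ for all $T$. The same argument for $f^{-1}$ then gives a contradiction.

Let $\sigma$ be a limit of the measures $\frac1n\sum_{i<n}\delta_{\tau^i\omega_0}$; below, $n$ goes to infinity along the corresponding subsequence. By~\eqref{e.block} we have $\int u_{-\ell}\,d\sigma\geq0$ for each $\ell$, so $\int u^-d\sigma\ge0$. By~\eqref{e.neg}, the set $X^+=\{u^+<0\}$ has positive measure. Set $c=-\int_{X^+}u^+d\sigma>0$ and $\theta=c/(10B)$.

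Let $Y^\pm$ be the invariant set where the Birkhoff averages of $\phi^\pm_\ell$ for $\tau^{\pm1}$ have a negative limit. These limits converge to $u^\pm$ in $L^1$ as $\ell\to\infty$. We can thus fix $\ell$ such that $\phi=\phi^+_\ell$ satisfies $\int_{X^+}\phi\,d\sigma<-c/2$ and
$$\sigma(X^+\setminus Y^+)+\sigma\big((X\setminus X^+)\setminus Y^-\big)<\theta.$$

Suppose that $\omega_0\notin D:=D^+(\ell,T)$ for some $T$. Increasing $T$, we may assume that $D$ is disjoint from $D':=D^-(\ell,T)$. Since $Y^+\subset D$ and $Y^-\subset D'$, both the boundary of $D$ and the symmetric difference of $D$ and $X^+$ have measure less than $\theta$. Therefore
\begin{equation}\label{e.upper}
\limsup\frac1n\sum_{i<n}(\phi\,1_D)(\tau^i\omega_0)\le-\frac c2+2B\theta=-3B\theta.
\end{equation}

Now split the times $i<n$ such that $\tau^i\omega_0\in D$ into maximal intervals. Each interval is preceded by a time outside $D$, so the sum of $\phi$ over it is at least $-T-B$. Fix an integer $k\geq(T+B)/(B\theta)$. The intervals of length at least $k$ contribute at least $-B\theta n$.

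The times in the shorter intervals, except possibly the last interval, are spent outside the open set $D'\cup\bigcap_{i=0}^k\tau^{-i}D$. This set contains $Y^+\cup Y^-$, so these times have upper frequency at most $\theta$. The averages in~\eqref{e.upper} thus have lower limit at least $-2B\theta$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p.lin}]
Choose $\eta\le1$ such that any $\eta$-horizontal plane $P$ at any $x\in L$ satisfies
$$\log\|Df^{\pm\ell^\pm}|_P\|\le\log\|Df^{\pm\ell^\pm}|_{E(x)}\|+1.$$
Let $(x,\xi)$ belong to the intersection given by Lemma~\ref{l.peak}. Any plane $P\subset T_xM$ satisfies $\|\xi|_P\|\le\|\xi_n\|\,\|Df^n|_P\|$ for all $n$. If all its positive iterates, or all its negative iterates, are $\eta$-horizontal, the argument for~\eqref{e.block} therefore gives $\|\xi|_P\|\le Ce^{-T}$, with $C$ independent of $T$.

Choose unit vectors $e_0\in E(x)$ and $v_0\in T_xM$ with $\xi(v_0)=1$. For $\eps\le 1$, set $U_0v=v+\eps\langle v,e_0\rangle v_0$, and $U_n=I$ for $n\neq0$. Given a corresponding bi-infinite sequence of $\eta$-horizontal planes, let $v\in P_0$ project on $e_0$. Then $\eps=\xi(U_0v)-\xi(v)\le5Ce^{-T}$. This fails for $T$ large, which proves (I).
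\end{proof}

\section{Destruction of the center manifolds}\label{s.pert}
\begin{theo}\label{t.destroy}
Assume that $f$ is $C^r$, that $K$ is tangent to $E$ and that $E$ is not $r$-quasi-dominated over $\partial K$. Then a generic $g\in\cJ^r(f,K)$ has no $C^r$ center manifold.
\end{theo}

When $r=1$, we fix a metric and a small $\eta$ such that case (I) or (II) of Proposition~\ref{p.lin} holds for $L=\partial K$. When $r\geq2$, we fix any small $\eta$, a point $x\in\partial K$ and a unit form $\xi\in\cN(x)$ such that $c(n)=m(Df^n|_{E(x)})^r\|\xi_n\|$ is bounded. There are again two cases:
\begin{itemize}
\item[(I$'$)] $c(n)$ is bounded away from $0$ for $n\geq0$, or for $n\le0$;
\item[(II$'$)] $\liminf_{n\to+\infty}c(n)=\liminf_{n\to-\infty}c(n)=0$.
\end{itemize}

\subsection{First reductions}
Near each $x\in K$ we use the exponential chart, with coordinates $z=(u,v)\in E(x)\times E(x)^\perp$. Let $B_j(x)$ be the box $\|u\|,\|v\|<1/j$. A $C^r$ center manifold $S$ of $g$ is \emph{$j$-regular} if, for each $x\in K$:
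\begin{itemize}
\item[--] $S\cap B_j(x)$ is the graph of a map $h_x$ defined on $\{\|u\|<1/j\}$, with $\|Dh_x\|\le\eta/2$ and $C^r$-norm at most $j$;
\item[--] $g$ and $g^{-1}$ send $S\cap B_j(x)$ into $S$.
\end{itemize}
Every $C^r$ center manifold is $j$-regular for all large $j$. So we fix $j$ large and a non-empty open set $\cU\subset\cJ^r(f,K)$. It suffices to find a non-empty open subset of $\cU$ whose elements have no $j$-regular center manifold.

A perturbation which is small enough for the Whitney topology of $M\setminus K$ does not change the $r$-jet along $K$. By the Kupka--Smale theorem on $M\setminus K$, we can therefore fix $g\in\cU$ with at most countably many periodic points outside $K$.

\begin{lemm}\label{l.section}
For any $x\in\partial K$, any $N\geq1$ and any neighborhood $O$ of $x$, there are an open set $V\subset O\setminus K$ and a compact set $Q\subset V$ such that:
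\begin{itemize}
\item[--] the sets $g^n(V)$, $|n|\le N$, are pairwise disjoint;
\item[--] $Q$ meets each $j$-regular center manifold of each $g'\in\cJ^r(f,K)$ that is $C^0$-close to $g$.
\end{itemize}
\end{lemm}
\begin{proof}
Let $\Si\supset K$ be a submanifold tangent to $E$. Near $x$ it is a graph over $E(x)$. There are points $y=(u_y,v_y)\in\Si\setminus K$ arbitrarily close to $x$. The vertical disc $Q_y=\{(u_y,v):\|v\|\le\|u_y\|\}$ is disjoint from $K$ and meets every $j$-regular center manifold. If $x$ is not periodic, we take $y$ close to $x$, $Q=Q_y$, and for $V$ a small neighborhood of $Q$.

Assume that $x$ has period $p$. The discs $Q_y$ are pairwise disjoint and uncountably many, so we can choose one which contains no periodic point of $g$. We apply Lemma~\ref{l.tower}, with $k=2N$, to $Q_y$ and to the map $g^p$ on the open set of points of $M\setminus K$ whose $g^p$-orbit has more than $k'$ points. This gives an open set $Z$.

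Let $O'\subset O$ be an open neighborhood of $x$ which is disjoint from $g^n(O')$ whenever $0<n\le2N$ is not a multiple of $p$. Having chosen $y$ close enough to $x$, each point of $Q_y$ has an iterate by some $g^{pi}$, $|i|\le k'$, in $V:=Z\cap O'$, and the orbit segment in between stays in the boxes $B_j(x_n)$. By compactness these iterates can be taken in the interior of a compact set $Q\subset V$. These properties persist for $g'$ close to $g$, and the local invariance of the center manifold gives the second item.
\end{proof}

\subsection{The perturbations}
We fix $\eps>0$, small in terms of $g,\cU$ and $\eta$. In each case we will specify a point $x\in\partial K$, an integer $N$, and smooth maps $W_n\colon T_{x_n}M\to T_{x_n}M$, $0\le n<N$. Their $C^r$-norm will be at most $C\eps$, where $C$ depends only on $r$ and $\dim M$.

Take $V,Q$ as in Lemma~\ref{l.section}, and smooth functions $\chi_n$ with values in $[0,1]$, compactly supported in $g^n(V)$ and equal to $1$ near $g^n(Q)$. For small scales $\rho_0\geq\rho_1\geq\cdots>0$, let $\Phi$ be given on $g^n(V)$, $0\le n<N$, by
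$$\Phi(z)=z+\chi_n(z)\,\rho_n^r\,W_n(z/\rho_n),$$
and by the identity elsewhere. As the scales go to $0$, $\Phi$ tends to the identity in the $C^{r-1}$-topology and its $C^r$-distance to the identity becomes $O(\eps)$, with a constant independent of $x$ and $N$. So $g\circ\Phi\in\cU$.

We assume that some $g'\in\cJ^r(f,K)$ close to $g\circ\Phi$ has a $j$-regular center manifold $S$, and look for a contradiction. We write $o(1)$ for a quantity which can be made arbitrarily small, uniformly in $S$, by choosing $O$ small, then the scales small, then $g'$ close to $g\circ\Phi$.

Set $h_n=h_{x_n}$. Let $z_n=(u_n,h_n(u_n))$, $|n|\le N$, be a $g'$-orbit in $S$ with $z_0$ at distance $O(\rho_0)$ from $Q$. Write $\Omega_n=D^rW_n(z_n/\rho_n)$ for $n\geq0$, and $\Omega_n=0$ for $n<0$. When $r=1$, the chain rule gives for $-N\le n<N$
\begin{equation}\label{e.one}
Dg'(z_n)=Df(x_n)(I+\Omega_n)+o(1).
\end{equation}

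\begin{lemm}\label{l.jet}
Let $r\geq2$, $\xi\in\cN(x)$, $e\in E(x)$ and $e_n=Df^n(x)e$. Define
$$s_n=\xi_n\big((D^rh_n(u_n)-D^rh_n(0))\cdot e_n^{\otimes r}\big).$$
Then $|s_n|\le2j\,\|\xi_n\|\,\|e_n\|^r$, and $s_{n+1}=s_n+\xi_n(\Omega_n\cdot e_n^{\otimes r})+o(1)$ for $-N\le n<N$.
\end{lemm}
\begin{proof}
The bound follows from $j$-regularity. Let $\iota(u)=(u,h_n(u))$ and $\psi(u,v)=\xi_{n+1}(v-h_{n+1}(u))$. By invariance, $\psi\circ g'\circ\iota=0$. Differentiating $r$ times in the direction $e_n$ shows that
$$D^r\psi\cdot(Dg'D\iota\, e_n)^{\otimes r}+D\psi\cdot D^rg'\cdot(D\iota\, e_n)^{\otimes r}+D\psi\cdot Dg'\cdot D^r\iota\cdot e_n^{\otimes r}$$
is a universal polynomial in the derivatives of order less than $r$.

We evaluate at $u_n$ and at $0$ and subtract. The derivatives of order less than $r$ are uniformly Lipschitz, so they change by $o(1)$. At $0$ one has $D\iota\,e_n=e_n$, $Dg'=Df(x_n)$ and $D\psi=\xi_{n+1}$. Finally $D^rg'(z_n)-D^rg'(x_n)=Df(x_n)\Omega_n+o(1)$. The three terms thus contribute $-s_{n+1}$, $\xi_n(\Omega_n\cdot e_n^{\otimes r})$ and $s_n$, up to $o(1)$.
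\end{proof}

\subsection{Prescribing derivatives along an orbit: cases (I) and (I$'$)}
\begin{lemm}\label{l.catch}
Let $p_n\colon T_{x_n}M\to T_{x_n}M$, $0\le n<N$, be homogeneous polynomial maps of degree $r$ with $\|D^rp_n\|\le\eps$. One can choose the maps $W_n$ and arbitrarily small scales so that any $S$ as above contains an orbit $(z_n)$ as above with $\Omega_n=D^rp_n$ for $0\le n<N$.
\end{lemm}
\begin{proof}
Identify $E(x_n)\times E(x_n)^\perp$ isometrically with $\RR^d\times\RR^{d'}$. Choose $c_1,\dots,c_J$ which are $\frac14$-dense in $\RR^{d'}$ modulo $4\ZZ^{d'}$. Let $\cC$ be the set of points $(4k,c_i+4l)$ with $k\in\ZZ^d$, $l\in\ZZ^{d'}$ and $i\equiv k_1 \pmod J$. Their mutual distances are at least $4$.

We may assume that $\eta\le1/(16J)$, since $J$ depends only on the dimension. The height of an $\eta$-Lipschitz graph then varies by at most $\frac14$ over $J$ consecutive points of $4\ZZ^d$ in the first direction. Over one of them, the graph passes within $\frac12$ of $\cC$. So from any point of the graph one reaches such a point by a displacement bounded by a dimensional constant $R$.

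Let $\beta$ be a bump function equal to $1$ on the unit ball and supported in the ball of radius $2$. We set $W_n(z)=\sum_{c\in\cC}\beta(z-c)\,p_n(z-c)$. Thus $D^rW_n=D^rp_n$ at distance less than $1$ from $\cC$.

Start with the orbit of a point of $S\cap Q$. For $n=0,\dots,N-1$ in turn, move $z_n$ inside $S$ by at most $R\rho_n$ so that it comes within $\rho_n/2$ of $\rho_n\cC$, and replace the orbit by that of the new point. The iterates $(g')^k$, $|k|\le N$, have Lipschitz constants bounded independently of the scales. If each $\rho_{n+1}/\rho_n$ is small enough, the steps after the $n$-th move $z_n$ by less than $\rho_n/2$ in total. The final orbit has the required property.
\end{proof}

\paragraph{Case (I).}
Take $x,N,U_n$ from Proposition~\ref{p.lin} and $p_n=U_n-I$. Let $P_0=T_{z_0}S$ and $P_{n+1}=Df(x_n)U_nP_n$. By~\eqref{e.one}, $P_n$ is $o(1)$-close to $T_{z_n}S$, which is $\eta/2$-horizontal. So all the $P_n$ are $\eta$-horizontal, contradicting (I).

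\paragraph{Case (I$'$).}
Assume that $c(n)\geq c_0>0$ for $n\ge0$. Take $N>5j\sup c/(\eps c_0)$ and a unit vector $e$ which realizes $m(Df^N|_{E(x)})$. The numbers $t_n=\|\xi_n\|\,\|e_n\|^r$ satisfy $t_n\geq c_0$ for $0\le n\le N$, and $t_0,t_N\le\sup c$. If instead $c(n)\geq c_0$ for $n\le0$, we get the same inequalities by using $m(Df^{-N}|_{E(x)})$ and shifting the time by $N$.

Choose unit vectors $v_n$ with $\xi_n(v_n)=\|\xi_n\|$ and set $p_n(z)=\frac\eps{r!}\langle z,e_n/\|e_n\|\rangle^r\,v_n$. Lemmas~\ref{l.jet} and~\ref{l.catch} give
$$\eps c_0N\le\eps\sum_{n=0}^{N-1}t_n=s_N-s_0+o(1)\le4j\sup c+o(1),$$
a contradiction.

\subsection{A single oscillating perturbation: cases (II) and (II$'$)}
The obstruction here is of the same nature as in Hartman's example of a diffeomorphism with no $C^1$-linearization~\cite{Ha}. Fix $0<\delta<\eps/(2\pi^r)$.

In case (II) we take $x,\xi,e_\pm,N$ from Proposition~\ref{p.lin}. In case (II$'$) we choose $N_\pm\ge1$ with $c(\pm N_\pm)\le\delta/(3j)$, unit vectors $e_\pm$ which realize $m(Df^{\pm N_\pm}|_{E(x)})$, and $N=\max(N_+,N_-)$.

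Let $k$ be a unit linear form on $E(x)$ with $|k(e_\pm)|\geq\frac12$, and let $v_0\in E(x)^\perp$ be the unit vector with $\xi(v_0)=1$. We set $W_0(u,v)=\eps\cos(k(u))\,v_0$ and $W_n=0$ for $n>0$. With $\rho=\rho_0$, define
$$\psi_-(u)=\xi\Big(h_0(u)-\tfrac1{r!}D^rh_0(0)\cdot u^{\otimes r}\Big),\qquad
\psi_+(u)=\psi_-(u)+\eps\rho^r\cos(k(u)/\rho).$$
We claim that, at distance $O(\rho)$ from the projection of a point of $S\cap Q$,
\begin{equation}\label{e.small}
|\partial^r_{e_+}\psi_+|\le\delta\quad\text{and}\quad|\partial^r_{e_-}\psi_-|\le\delta.
\end{equation}

For $r=1$, recall that $Dh_0(0)=0$. By~\eqref{e.one} and since $\eps<\eta/2$, the plane $T_{z_0}S$ and its first $N$ backward iterates by $Df$ are $\eta$-horizontal. So are $(I+\Omega_0)T_{z_0}S$ and its first $N$ forward iterates. The claim then follows from (II).

For $r\geq2$, we sum the relations of Lemma~\ref{l.jet} from $0$ to $N_+$ with $e=e_+$, and from $-N_-$ to $0$ with $e=e_-$. This gives $|\partial^r_{e_\pm}\psi_\pm|\le2j\,c(\pm N_\pm)+o(1)\le\delta$, as claimed.

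The vectors $t_\pm=\pi\rho\,e_\pm/k(e_\pm)$ have norm at most $2\pi\rho$. Let $\Delta_\pm\psi(u)=\psi(u+t_\pm)-\psi(u)$. By~\eqref{e.small}, both $\Delta_+^r\Delta_-^r\psi_+$ and $\Delta_+^r\Delta_-^r\psi_-$ are bounded by $2^r(2\pi\rho)^r\delta$. Their difference is $4^r\eps\rho^r\cos(k(u)/\rho)$. At a point where the cosine equals $1$ we get $\eps\le2\pi^r\delta$, a contradiction. Theorem~\ref{t.destroy} is proved. \qed

\subsection{Conclusion of the proofs of Theorem~\ref{t.r} and of the Main Theorem}
The implication $1\Rightarrow2$ is Theorem~\ref{t.exist}, and $2\Rightarrow3$ is the Baire property. Under property 3, some $g\in\cJ^r(f,K)$ has a $C^r$ center manifold. This manifold is invariant to order $r$ for $f$, and $K$ is tangent to $E$. Theorem~\ref{t.destroy} then shows that $E$ is $r$-quasi-dominated over $\partial K$. This gives $3\Rightarrow1$. \qed

\section{Consequences}\label{s.cons}

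\subsection{Dominated splittings: proof of Corollary~\ref{c.dom}}
By the Main Theorem and the first of the Remarks~\ref{r.main}, it suffices to prove that $K$ is tangent to $E$ if and only if (a) and (b) hold.

Assume that $K$ is tangent to $E$. Then (a) is clear. Let $\mu$ be as in (b). By domination its exponents along $E$ are negative, so $\int\log(2\|Df^\ell|_E\|)\,d\mu<0$ for some $\ell$. By tangency there is $\rho>0$ such that, for each $x\in K$, the restriction of $f^\ell$ to $K\cap B(x,\rho)$ has Lipschitz constant at most $2\|Df^\ell|_{E(x)}\|$.

Take a $\mu$-generic point $x$, recurrent for $f^\ell$, along whose $f^\ell$-orbit the products of these constants go to $0$. Some iterate contracts a small closed ball of $K$ centered at $x$ into its interior. Hence $\mu$ is carried by a periodic orbit $O$ which is attracting in $K$. The forward orbits of nearby points of $K$ stay close to $O$, in a thin cone around $E$. They therefore lie in the local strong stable manifold, and (b) holds.

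Conversely, assume (a) and (b). The basins in $K$ of the orbits given by (b) form an invariant open subset of $K$. Near each of these orbits, $K$ lies in a strong stable manifold, whose tangent space at points of $K$ is $E$. So $K$ is tangent to $E$ at each point of the basins. On their complement $K_0$, all the exponents along $F$ are positive for every ergodic measure, so $F$ is uniformly expanded there.

We now adapt the argument of~\cite[Section 3.3]{BC}. Replacing $f$ by an iterate, we may assume that the cone field $\{\|v^E\|\le\|v^F\|\}$ is strictly invariant over $K$, and that its vectors are expanded by a factor $3$ over $K_0$. A pair of close points of $K$ whose direction is in the cone must be close to $K_0$. So there is $\rho>0$ such that any such pair at distance at most $\rho$ is sent to a pair in the cone, at least twice as distant.

If $K$ is not tangent to $E$, iterating a limit direction outside $E$ gives arbitrarily close pairs in the cone. Iterate them until their distance exceeds $\rho$, and take a limit. We get distinct points of $K$ whose backward iterates approach each other while staying in the cone. Any limit of their directions has all its backward iterates in the cone, hence belongs to $F$. This contradicts (a). \qed

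\subsection{Chain transitive sets: proof of Corollary~\ref{c.chain}}
A partially hyperbolic set with no strong connection is tangent to its center bundle by~\cite{BC}, and this bundle is quasi-dominated. Conversely, assume property 1 of the Main Theorem.

We use the following theorem of Sacker--Sell and Selgrade (see~\cite{Se,CFS}; the discrete case follows by suspension): \emph{an invertible linear cocycle over a compact chain recurrent system, with no non-zero bounded orbit, is uniformly hyperbolic.} Since $|\det(Df^n|_E)|^{1/d}\geq m(Df^n|_E)$, it applies to the cocycle $\xi\mapsto|\det(Df|_E)|^{1/d}\,\xi_1$ on $\cN$. Let $\cN^s\oplus\cN^u$ be the hyperbolic splitting.

The quantity $c(n,\xi)=m(Df^n|_E)\|\xi_n\|/\|\xi\|$ satisfies $c(n+k,\xi)\geq c(n,\xi)\,c(k,\xi_n)$. On $\cN^s$ it is bounded for $n\geq0$. By quasi-domination and compactness there is $n_0$ such that each non-zero $\xi\in\cN^s$ satisfies $c(-k,\xi)\geq2$ for some $1\le k\le n_0$. Concatenating these inequalities gives
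$$\|\xi_n\|\,\|Df^n|_E\|\le C\,2^{-n/n_0}\|\xi\|\qquad\text{for }\xi\in\cN^s,\ n\geq0.$$

Let $W\supset E$ be the annihilator of $\cN^u$. The quotient $W/E$ is dual to $\cN^s$, so it dominates $E$. An iterate of $Df$ therefore contracts the affine space of continuous complements of $E$ in $W$. The fixed point is an invariant bundle $E_3$ which dominates $E$. Arguing in the same way with $f^{-1}$, we get a dominated splitting $E_1\oplus E\oplus E_3$.

If $E_3$ is not trivial, the previous subsection applies to $(E_1\oplus E)\oplus E_3$: since $K$ is tangent to $E_1\oplus E$, properties (a) and (b) hold. As $K$ is chain transitive and is not a periodic orbit, it has no attracting periodic orbit. By (b), $E_3$ is uniformly expanded. By (a), there is no strong unstable connection. The bundle $E_1$ is treated symmetrically. \qed

\end{document}
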